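\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\titlepaper}{A short identification proof for causal mediation with instrumental variables}

\title{\titlepaper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instrumental variables can separate the direct effect of a treatment from its effect through a mediator when both treatment and mediator are confounded. The main theorem of Rudolph, Williams and D\'iaz (2021) expresses these effects among ``double compliers'' as ratios of observed-data parameters. As printed, the theorem is false. We correct it and give a half-page proof, in which the direct, indirect and total effects all follow from one unit-level identity. There are three corrections: 1) the mediator is drawn from its distribution under an intervention on the instrument, 2) the regressions condition on the instrument, and 3) monotonicity is read as holding in both arms, which is automatic in a randomized trial. Examples show that none of the three can be dropped. The same argument shows which parts of the two companion theorems are valid.
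\end{abstract}

\section{Introduction}
Mediation analysis asks how much of the effect of a treatment $Z$ on an outcome $Y$ passes through an intermediate variable $M$. Even in a trial, neither $Z$ nor $M$ is usually randomized. In the Moving to Opportunity (MTO) study, for instance, the offer $A$ of a housing voucher was randomized, but families chose whether to move with it ($Z$) and where to live ($M$). It is then natural to use $A$ as an instrument for $Z$ and to look for a second instrument $L$ for $M$.

For total effects, the instrumental variable argument is due to \citet{imbens1994} and \citet{angrist1996}. For mediation, \citet{frolich2017} gave identification results with separate instruments for the treatment and the mediator, and \citet{rudolph2021csde} studied a complier direct effect with one instrument. \citet{rwd2021}, henceforth RWD, proposed complier versions of the interventional effects of \citet{vanderweele2014}. Their main result, Theorem 2, allows two related instruments and concerns the double compliers, who follow both. Their Theorems 1 and 3 are companion results for one instrument and for weaker assumptions.

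The argument in RWD, the only one we know of, treats direct and indirect effects separately. Each derivation conditions on covariates among compliers, splits over compliance types, and removes the conditioning with Bayes' rule. For the indirect effect it also integrates over two copies of the mediator and identifies four counterfactual means of a product outcome. We replace these steps with one observation. Under their monotonicity assumption, a unit either follows both instruments or ignores both. If $C$ indicates the first kind of unit, then
\[
Y_{A=a,L=l}=C\,Y_{Z=a,M=l}+(1-C)\,Y .
\]
The last term involves neither $a$ nor $l$. It therefore cancels from every contrast, however $l$ is drawn.

We cannot prove the theorem exactly as printed, because that statement is false. We prove it after three corrections.
\begin{enumerate}
\item \emph{The draw.} RWD define their effects by drawing the mediator from the distribution of $M_{Z=z}$ given covariates. We draw it from the distribution of $M_{A=a}$. With the printed definition, the effects are not identified by any formula.
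\item \emph{The regressions.} The printed regressions of $Y$ and $M$ omit $A$. We include it. When $Z$ is confounded, conditioning on $Z$ can make $A$ informative about $M$ and $Y$ despite the exclusion restriction.
\item \emph{Monotonicity.} The notation of RWD does not specify the arm in which compliance with $L$ is evaluated. We require their condition in both arms. This adds nothing when $A$ is randomized given covariates.
\end{enumerate}
Each correction follows RWD's own derivation, which switches to draws under $A=a$, reaches outcome regressions that include $A$, and applies monotonicity under the intervention $A=1$. The other hypotheses of their Theorem 2 are unchanged. All comments on wording refer to the arXiv preprint. We have not consulted the later journal article \citep{rwd2024}.

The tools we use are standard. Cancelling noncompliers is the idea of \citet{imbens1994}, applied here to the pair $(Z,M)$. The step from counterfactual means to regressions is the g-formula of \citet{robins1986}, which \citet{sojitra2024} also apply to sequential instruments. Joint compliers with two instruments appear in \citet{blackwell2017}, and the draw under $A=0$ is the one used by \citet{rudolph2021csde}. Our contribution is the short derivation, the corrected statements and the counterexamples.

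Section 2 sets out the two models. Section 3 states the identification results, numbered as in RWD. Section 4 gives the counterexamples, and Section 5 concludes. The proofs are in the Supplementary Materials. The proof of the main theorem, in Section~\ref{sec:proofdouble}, does not depend on the others.

\section{Notation and structural causal models}
We use the two structural causal models (SCMs) of RWD. In both, the exogenous errors may be dependent, subject only to the assumptions listed in each theorem.

\subsection{Single instrument for $Z$}\label{sec:scm1}
The observed data are $(W,A,Z,M,Y)$, with baseline covariates $W=f_W(U_W)$ and
\[
A=f_A(W,U_A),\quad Z=f_Z(W,A,U_Z),\quad M=f_M(W,Z,U_M),\quad Y=f_Y(W,Z,M,U_Y).
\]
The instrument $A$ and the treatment $Z$ are binary. The mediator may be multivariate or continuous, with densities taken relative to a fixed dominating measure.

\subsection{Related instruments for $Z$ and $M$}\label{sec:scm2}
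The observed data are $(W,A,Z,L,M,Y)$, where $L$ and $M$ are also binary. The equation for $M$ is replaced by
\[
L=f_L(W,A,Z,U_L),\qquad M=f_M(W,Z,L,U_M).
\]
In particular, the second instrument may depend on the first and on the treatment.

\subsection{General notation}
Let $Z_a=f_Z(W,a,U_Z)$ and $C_Z=Z_1-Z_0$. Write $Y(z,m)=f_Y(W,z,m,U_Y)$ for the outcome when treatment and mediator are both set. In the first SCM, let $Y_{a,m}=Y(Z_a,m)$. In the second, let
\[
M_{a,l}=f_M(W,Z_a,l,U_M),\qquad Y_{a,l}=Y(Z_a,M_{a,l}),
\]
and let $M_{L=l}=f_M(W,Z,l,U_M)$ and $C_M=M_{L=1}-M_{L=0}$. We write $M_{A=a}$ and $M_{Z=z}$ for the mediator when only $A$, or only $Z$, is set.

A \emph{draw} is a random variable that has a specified distribution given $W$ and is independent of the errors given $W$. The draws $G_a$ and $G_{Z=z}$ have the conditional distributions of $M_{A=a}$ and $M_{Z=z}$, respectively. All counterfactual outcomes that appear are assumed integrable, and identities between random variables hold almost surely. The first-stage (FS) effect is
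\[
\psi_{FS}=\E\{\E(Z\mid A=1,W)-\E(Z\mid A=0,W)\}.
\]

\section{Definition and identification of (in)direct effects}
The interventional direct effect is a mean of $Y(1,G_0)-Y(0,G_0)$, and the interventional indirect effect is a mean of $Y(1,G_1)-Y(1,G_0)$. Their sum is the total effect. The printed definitions have $G_{Z=z}$ in place of $G_z$. The two versions agree whenever $M_{Z=z}$ and $M_{A=z}$ have the same distribution given $W$ for $z=0,1$.

\subsection{Single instrument for $Z$}
The complier interventional direct and indirect effects are
\begin{align*}
\psi^c_{CIDE}&=\E\{Y(1,G_0)-Y(0,G_0)\mid C_Z=1\},\\
\psi^c_{CIIE}&=\E\{Y(1,G_1)-Y(1,G_0)\mid C_Z=1\}.
\end{align*}

\begin{theorem}\label{thm:single}
Suppose that the following hold for all $a,a',a^\star\in\{0,1\}$ and all $m$.
\begin{assumption}[Exclusion restriction]\label{a:excl1}
The SCM of Section~\ref{sec:scm1} holds.
\end{assumption}
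\begin{assumption}[Monotonicity]\label{a:mono1}
$C_Z\ge 0$.
\end{assumption}
\begin{assumption}[Sequential randomization]\label{a:exch1}
Each of $Y_{a,m}$, $M_{A=a}$ and $Z_a$ is independent of $A$ given $W$, and $Y_{a,m}\indep M\mid(A,Z,W)$.
\end{assumption}
\begin{assumption}[Positivity]\label{a:pos1}
$\P(A=a\mid W)>0$, and $\p(m\mid z,a',w)>0$ whenever $\p(m\mid a^\star,w)>0$ and $\p(z\mid a',w)>0$.
\end{assumption}
\begin{assumption}[Relevance]\label{a:rel1}
$\E(C_Z)\neq0$.
\end{assumption}
\noindent Define
\[
\theta(a',a^\star)=\int \E(Y\mid m,z,a',w)\,\dd\P(z\mid a',w)\,\dd\P(m\mid a^\star,w)\,\dd\P(w).
\]
Then
\begin{align}
\frac{\theta(1,0)-\theta(0,0)}{\psi_{FS}}&=\psi^c_{CIDE},\label{eq:cide}\\
\frac{\theta(1,1)-\theta(1,0)}{\psi_{FS}}&=\psi^c_{CIIE}+\frac{\E[(1-C_Z)\{Y(Z,G_1)-Y(Z,G_0)\}]}{\psi_{FS}}.\label{eq:ciie}
\end{align}
If also $Z_aY_{a,m}\indep A\mid W$, and $\theta^Z$ denotes $\theta$ with $ZY$ in place of $Y$, then
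\begin{equation}\label{eq:repair}
\psi^c_{CIIE}=\frac{\theta^Z(1,1)-\theta^Z(0,1)-\theta^Z(1,0)+\theta^Z(0,0)}{\psi_{FS}}.
\end{equation}
\end{theorem}

Equation \eqref{eq:cide} is the direct-effect claim of RWD's Theorem 1 after our first two corrections. The positivity condition acquires the argument $a'$ along with the regression. RWD's formulas for the indirect and total effects omit the last term of \eqref{eq:ciie}. That term need not vanish, because a change in the draw affects noncompliers too. Equation \eqref{eq:repair} removes it by the device of multiplying the outcome by the treatment \citep{abadie2003}.

When $M$ is not discrete, we give the last part of \ref{a:exch1} its customary meaning, which RWD's proof also uses: $\E(Y\mid M=m,Z,A=a,W)=\E(Y_{a,m}\mid Z,A=a,W)$ for almost every $m$ of positive conditional density.

\subsection{Related instruments for $Z$ and $M$}
The double complier interventional direct and indirect effects are
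\begin{align*}
\psi^c_{DCIDE}&=\E\{Y(1,G_0)-Y(0,G_0)\mid C_Z=C_M=1\},\\
\psi^c_{DCIIE}&=\E\{Y(1,G_1)-Y(1,G_0)\mid C_Z=C_M=1\}.
\end{align*}
The main theorem identifies both.

\begin{theorem}\label{thm:double}
Suppose that the following hold for all $a,l\in\{0,1\}$.
\begin{assumption}[Exclusion restriction]\label{a:excl2}
The SCM of Section~\ref{sec:scm2} holds.
\end{assumption}
\begin{assumption}[Monotonicity]\label{a:mono2}
$M_{a,1}-M_{a,0}=C_Z\ge0$.
\end{assumption}
\begin{assumption}[Exchangeability]\label{a:exch2}
Each of $Y_{a,l}$, $M_{A=a}$ and $Z_a$ is independent of $A$ given $W$. Each of $Y_{a,l}$ and $M_{L=l}$ is independent of $L$ given $(A,Z,W)$.
\end{assumption}
\begin{assumption}[Positivity]\label{a:pos2}
$\P(A=a\mid W)>0$ and $\P(L=l\mid Z,A,W)>0$.
\end{assumption}
\begin{assumption}[Relevance]\label{a:rel2}
$\E(C_ZC_M)\neq0$.
\end{assumption}
\noindent Define $\gamma(m\mid a,W)=\P(M=m\mid A=a,W)$ and
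\begin{align*}
\bar\mu(l,a,W)&=\E\{\E(Y\mid L=l,Z,A,W)\mid A=a,W\},\\
\vartheta(a',a^\star)&=\E\Big\{\sum_{l\in\{0,1\}}\bar\mu(l,a',W)\,\gamma(l\mid a^\star,W)\Big\},\\
\phi(a,l)&=\E\big[\E\{Z\,\E(M\mid L=l,Z,A,W)\mid A=a,W\}\big].
\end{align*}
Then the joint first stage $\psi_{JFS}=\phi(1,1)-\phi(1,0)-\phi(0,1)+\phi(0,0)$ equals $\P(C_Z=C_M=1)>0$, and
\[
\psi^c_{DCIDE}=\frac{\vartheta(1,0)-\vartheta(0,0)}{\psi_{JFS}},\qquad
\psi^c_{DCIIE}=\frac{\vartheta(1,1)-\vartheta(1,0)}{\psi_{JFS}}.
\]
\end{theorem}

RWD write monotonicity as $C_Z=C_M\ge0$. This follows from \ref{a:mono2}. Under positivity, it also implies \ref{a:mono2} whenever $A\indep(U_Z,U_M)\mid W$, as in a randomized trial. To see this, let $B_a$ be the event $M_{a,1}-M_{a,0}\ne C_Z$, which is determined by $(W,U_Z,U_M)$. Their condition gives
\[
0=\P(B_a,\,A=a)=\E\{\P(B_a\mid W)\,\P(A=a\mid W)\},
\]
so $\P(B_a)=0$.

RWD's Theorem 3 drops monotonicity for the mediator and claims that the direct effect among all compliers is still identified. The next result shows what its ratio identifies.

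\begin{theorem}\label{thm:weak}
Assume \ref{a:mono1}, \ref{a:rel1}, \ref{a:excl2}, \ref{a:pos2}, and \ref{a:exch2} without the condition on $M_{L=l}$. Then
\[
\frac{\vartheta(1,0)-\vartheta(0,0)}{\psi_{FS}}=\E(Y_{Z=1,L=G_0}-Y_{Z=0,L=G_0}\mid C_Z=1).
\]
The right side equals $\E\{Y(1,G_0)-Y(0,G_0)\mid C_Z=1\}$ if $M_{a,l}=l$ for all $a,l$ whenever $C_Z=1$.
\end{theorem}

Here it is $L$ that is held at the draw. The path from $Z$ through $M$ stays open, so the ratio is not a direct effect in general.

\section{Counterexamples}
The examples have no covariates, and $A$, $L$ and $C$ are independent Bernoulli$(1/2)$ variables. Where $C$ appears in an equation, it is the error term of that equation. Each example satisfies all printed assumptions of the theorem it concerns. Except in Example~\ref{ex:mono}, exchangeability and positivity hold because $A$, and $L$ or the noise in $M$, are randomized independently of all other errors.

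\subsection{Single-instrument setting}
\begin{example}[Indirect and total effects]\label{ex:single}
Let $Z=CA$ and $Y=(1-Z)M$. Using independent noise, let $M$ be Bernoulli with probability $(1+Z)/3$. Since $Y(1,m)=0$, the indirect effect is zero for any choice of draws. Whether or not the regression includes $A$,
\[
\theta(a',a^\star)=\Big(1-\frac{a'}2\Big)\Big(\frac13+\frac{a^\star}6\Big),\qquad \psi_{FS}=\frac12 .
\]
RWD's Theorem 1 thus gives $1/6$ for the indirect effect. It gives $-1/6$ for the total effect, whose value is $-1/3$ with either $G_z$ or $G_{Z=z}$.
\end{example}

Two variants show that \eqref{eq:cide} needs both of its corrections. If we take $Z=\max(A,1-C)$ in this example, the ratio in \eqref{eq:cide} is $-1/2$, while the direct effect defined with $G_{Z=0}$ is $-1/3$. If we instead take $Y=C$, the direct effect is zero, while omitting $A$ from the regression gives $\E(Y\mid Z=1)-\E(Y\mid Z=0)=2/3$.

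\subsection{Double-instrument setting}
The next three examples show that Theorem~\ref{thm:double} fails if any one correction is undone.

\begin{example}[The draw]\label{ex:draw}
For a constant $b\in\{0,1\}$, let
\[
Z=\max(A,1-C),\qquad M=CL+b(1-C)(1-Z),\qquad Y=ZM.
\]
Then $C_Z=C$ and $M_{a,l}=Cl$, so \ref{a:mono2} holds and the observed distribution does not depend on $b$. However, $\E(M_{Z=1})=1/4$ and $\E(M_{Z=0})=1/4+b/2$. With the draws $G_{Z=z}$, the direct effect is $1/4+b/2$ and the indirect effect is $-b/2$. Neither is a function of the observed distribution.
\end{example}

\begin{example}[The regressions]\label{ex:reg}
Let $Z=\max(A,1-C)$, $M=CL$ and $Y=C$. Again \ref{a:mono2} holds. The two kinds of draw have the same distribution, and every effect on $Y$ is zero. The printed regressions are
\[
\E(Y\mid l,Z=1)=\tfrac13,\qquad \E(Y\mid l,Z=0)=1,\qquad \E(M\mid l,Z=1)=\tfrac l3,
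\]
and $\psi_{FS}=1/2$. The printed formula for the direct effect therefore has numerator $\frac12(\frac13-1)$ and denominator $\frac12\cdot\frac13$. Its value is $-2$.
\end{example}

\begin{example}[Monotonicity]\label{ex:mono}
Let $A=U_A$, $Z=A$, $L=U_L$ and $U_M=U_Y=(U_A,U_L)$. Suppressing the error arguments, let
\[
f_M(z,l)=\begin{cases}l,&z=U_A,\\ U_L,&z\ne U_A,\end{cases}
\qquad f_Y(z,m)=z(1-U_A)\,|m-U_L|.
\]
Then $Z_a=a$, $M_{L=l}=l$, $M_{A=a}=M_{Z=a}=U_L$ and $Y_{a,l}=0$. Hence $C_Z=C_M=1$ and \ref{a:exch2} holds. With or without $A$ in the regressions, $\vartheta\equiv0$ and $\psi_{JFS}=1$. Yet the direct effect is $\E\{(1-U_A)|G_0-U_L|\}=1/4$.
\end{example}

The last example concerns RWD's Theorem 3.

\begin{example}[No monotonicity for the mediator]
Let $Z=A$, $M=\max(Z,L)$ and $Y=M$. The direct effect is zero for any draw. With or without $A$ in the regressions, $\bar\mu(l,1)=1$ and $\bar\mu(l,0)=l$. Also $\gamma(1\mid0)=1/2$ and $\psi_{FS}=1$, so the ratio in Theorem~\ref{thm:weak} is $1/2$.
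\end{example}

\section{Conclusion}
Once corrected, double complier identification follows from one identity and the g-formula. Noncompliers add the same constant to every $\vartheta(a',a^\star)$. With one instrument, their contribution depends on the draw, and in general it cancels only from the direct effect.

The proof also shows how strong the joint monotonicity assumption is, since it forces $\psi_{JFS}=\psi_{FS}$. This equality can be checked in data. For MTO, RWD report voucher noncompliance of 18--32\% and a joint first stage of $0.104$. The gap suggests that the assumption is doubtful in that application, although we have not reanalyzed the data. We have also not addressed estimation. Estimators built on the printed regressions would need to be adapted to include $A$.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\bigskip
\noindent{\large\bf Supplementary Materials for \titlepaper}

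\section{Identification proofs}
Throughout, $C=C_Z$. Under either monotonicity assumption, $C\in\{0,1\}$. Moreover, $Z_a=a$ when $C=1$, and $Z_a=Z$ when $C=0$. Since $Z_a\indep A\mid W$,
\begin{equation}\label{eq:fs}
\E(C\mid A,W)=\E(Z_1\mid W)-\E(Z_0\mid W)=\E(C\mid W),\qquad \psi_{FS}=\E(C).
\end{equation}
Either relevance assumption gives $\E(C)=\P(C=1)>0$. Since $M_{A=a}\indep A\mid W$, the distribution of $M$ given $(A=a,W)$ is that of $G_a$ given $W$. Positivity ensures that the regressions below are defined wherever they are used.

\subsection{Identification of the complier interventional effects}
\begin{proof}[Proof of Theorem~\ref{thm:single}]
We have $Y_{a,m}=C\,Y(a,m)+(1-C)\,Y(Z,m)$. By \ref{a:exch1}, averaging $\E(Y\mid M=m,Z,A=a,W)$ over $Z$ given $(A=a,W)$ yields $\E(Y_{a,m}\mid A=a,W)=\E(Y_{a,m}\mid W)$. Averaging next over the draw and over $W$ gives
\[
\theta(a',a^\star)=\E\{C\,Y(a',G_{a^\star})\}+\E\{(1-C)\,Y(Z,G_{a^\star})\}.
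\]
Taking differences and dividing by $\psi_{FS}=\E(C)$ proves \eqref{eq:cide} and \eqref{eq:ciie}.

Under the additional assumption, the same computation applies to the outcome $ZY$, because $Z_a=Z$ given $A=a$. It replaces $Y(z,m)$ by $zY(z,m)$, so
\[
\theta^Z(1,a^\star)-\theta^Z(0,a^\star)=\E\{C\,Y(1,G_{a^\star})\}.
\]
The difference between $a^\star=1$ and $a^\star=0$ gives \eqref{eq:repair}.
\end{proof}

\subsection{Identification of the double complier interventional effects}\label{sec:proofdouble}
\begin{proof}[Proof of Theorem~\ref{thm:double}]
By \ref{a:mono2}, $C_M=C$. If $C=1$, then $(Z_a,M_{a,l})=(a,l)$. If $C=0$, then $(Z_a,M_{a,l})$ depends on neither $a$ nor $l$, so it equals $(Z,M)$. Hence
\begin{equation}\label{eq:key}
Y_{a,l}=C\,Y(a,l)+(1-C)\,Y.
\end{equation}

\emph{Numerators.} On the event $\{A=a,L=l\}$ we have $Y=Y_{a,l}$. The two conditions on $Y_{a,l}$ in \ref{a:exch2} then give
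\begin{equation}\label{eq:g}
\bar\mu(l,a,W)=\E\{\E(Y_{a,l}\mid Z,A,W)\mid A=a,W\}=\E(Y_{a,l}\mid W).
\end{equation}
Substitute \eqref{eq:key}, and average over $l\sim\gamma(\cdot\mid a^\star,W)$ and over $W$:
\begin{equation}\label{eq:main}
\vartheta(a',a^\star)=\E\{C\,Y(a',G_{a^\star})\}+\E\{(1-C)\,Y\}.
\end{equation}

\emph{Denominator.} By \ref{a:exch2}, $\E(M\mid L=l,Z,A,W)=\E(M_{L=l}\mid Z,A,W)$. Using $M_{L=1}-M_{L=0}=C$, then $ZC=AC$, then \eqref{eq:fs}, we obtain
\[
\phi(a,1)-\phi(a,0)=\E\{\E(ZC\mid A=a,W)\}=a\,\E(C).
\]
Thus $\psi_{JFS}=\E(C)$.

The last term of \eqref{eq:main} cancels from any difference of two values of $\vartheta$. Dividing such a difference by $\E(C)$ gives the corresponding contrast of $\E\{Y(a',G_{a^\star})\mid C=1\}$. This proves both formulas.
\end{proof}

\subsection{Identification without monotonicity for the mediator}
\begin{proof}[Proof of Theorem~\ref{thm:weak}]
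Equation \eqref{eq:g} does not use monotonicity, and
\[
Y_{1,l}-Y_{0,l}=C\,(Y_{Z=1,L=l}-Y_{Z=0,L=l}).
\]
Average over $l\sim\gamma(\cdot\mid0,W)$ and over $W$, and divide by $\psi_{FS}=\E(C)$. If $M_{a,l}=l$ when $C=1$, then $Y_{Z=a,L=l}=Y(a,l)$ when $C=1$, which gives the last claim.
\end{proof}

\end{document}
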